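# Exact nonlinear exciton-polariton X-waves at every velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lossless Gross–Pitaevskii equations for coupled excitons and cavity photons have exact nonlinear X-wave solutions. These waves travel without change of shape, carry a bounded number of particles per unit length, and are exponentially small outside a double cone. They exist at every velocity, including velocities above the largest group velocity of lower polaritons, and their central exciton profile can be prescribed. In an explicit parameter range, neither the interaction nor the amplitude has to be small. For weak interactions we show that the light forms four bright arms. For strong interactions part of the exciton density is self-trapped.

## Introduction

X-waves are pulses that keep their shape by concentrating their field in a double cone [1,2]. They need no nonlinearity, but they are often generated by one, and stationary nonlinear X-waves have been computed and observed in optics [3,4].

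Voronych *et al.* [5] brought X-waves to semiconductor microcavities. They built traveling solutions of the *linear* exciton-photon equations near a point past the inflection of the lower polariton branch. These solutions move at the group velocity of that point. With interactions, their simulations produced irregular, quasi-stationary X-shaped packets. Gianfrate *et al.* [6] observed such packets, with a peak up to 6% faster than the center of mass. Colas, Laussy and Davis [7] then explained the nonlinear pattern as a transient interference of two sub-packets. This leaves open whether the interacting system has any exactly shape-preserving X-wave.

The exact results we know of concern other settings. The hyperbolic nonlinear Schrödinger equation has no localized traveling waves [8], but it has X-like standing waves that approach nonzero constants in two quadrants [9]. Dark X-waves on a finite background have also been described [10]. For the coupled exciton-photon equations, exact solitons are known in one dimension [11,12].

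Here we prove that exact nonlinear X-waves exist in the two-dimensional coupled system. The key is to choose the velocity so that the pulse overtakes every plane wave it contains. Particles then cross each section of the pulse in the same direction. The resulting conserved current controls the solution along its entire length, and the interaction does not enter its conservation law.

Tuning the velocity through the spectral support is familiar from linear optics [1,13]. The proof draws on spatial dynamics [14], positive commutators with exponential weights [15,16], and the Leray–Schauder theorem [17].

## Exciton-polaritons

We use the model of Ref. [5] in the lossless limit, in which its analytic construction was also made, and allow a detuning $\delta$. With energy unit $\Omega_R$, time unit $\hbar/\Omega_R$ and length unit $\hbar/\sqrt{2m_c\Omega_R}$, it reads

$$
i\partial_t\psi_c=(\delta-\Delta)\psi_c+\psi_x,\qquad 
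i\partial_t\psi_x=\psi_c+g|\psi_x|^2\psi_x. \tag{1}
$$

We look for waves with velocity $v>0$ of the form

$$
(\psi_c,\psi_x)=(-u,w)(x,y-vt)\,e^{iv(y-vt)/2-i\mu t}.
$$

From now on $y$ is the comoving coordinate. Put $D=-i\partial_y$, $m^2=\delta-\mu-v^2/4$ and $\nu=\mu+v^2/2$. Then (1) is equivalent to

$$
(m^2-\Delta)u=w,\qquad (\nu+vD)w+u=g|w|^2w. \tag{2}
$$

For $m>0$ we write $u=Kw$ with $K=(m^2-\Delta)^{-1}$. Linear plane waves $e^{i(\xi x+\eta y)}$ correspond to the zeros of

$$
P(\xi,\eta)=\nu+v\eta+\frac1{m^2+\xi^2+\eta^2}.
$$

They are lower polaritons with wave vector $(\xi,\eta+v/2)$. At such a zero, $\partial_\eta P$ is a positive multiple of $v$ minus the $y$ component of the group velocity. Our standing assumption is the *overtaking condition*

$$
m>0,\qquad \partial_\eta P>0\ \text{ wherever }P=0. \tag{O}
$$

The maximum of $2\eta/(m^2+\eta^2)^2$ is $3\sqrt3/(8m^3)$. Hence (O) holds whenever

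$$
\Lambda:=vm^3>3\sqrt3/8 .
$$

Below, $\|\cdot\|_p$ is the $L^p$ norm in $x$ at fixed $y$, and $\|\cdot\|=\|\cdot\|_2$. A hat denotes the unitary Fourier transform in $x$, and $*$ is convolution in $y$. We put $\langle\xi\rangle^2=1+\xi^2$ and $\sigma^2=m^2+\xi^2$. The space $X$ consists of the bounded continuous maps $y\mapsto w(\cdot,y)\in L^2(\mathbb R)$.

## Polaritonic X-waves

### The linear case

By (O), $P(\xi,\cdot)$ has exactly one zero $h(\xi)$, which is smooth and even in $\xi$. Define

$$
b=\frac1{\sigma^2+h^2},\qquad p=\partial_\eta P(\xi,h)=v-2hb^2 .
$$

Then $\nu+vh=-b$ and $h'=2\xi b^2/p$. In particular $h$ is bounded, and $p\to v$ as $|\xi|\to\infty$. So $p$ is bounded and $p\ge p_0>0$.

For $g=0$, the wave with central profile $w(x,0)=f(x)$ has the photon field

$$
u_0(x,y)=\frac1{\sqrt{2\pi}}\int b\,\hat f\,e^{i(\xi x+hy)}\,d\xi .
$$

To see its X shape, write the curve $P=0$ as $\xi^2=\Xi(\eta)$, where

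$$
\Xi=-(\nu+v\eta)^{-1}-\eta^2-m^2 .
$$

For $\xi>0$ we have $h''=-h'^3(2\Xi\Xi''-\Xi'^2)/(4\xi^3)$. The factor in parentheses has $\eta$-derivative $2\Xi\Xi'''=12v^3\Xi/(\nu+v\eta)^4>0$. Also $h'$ is positive for $\xi>0$ and vanishes at $0$ and at infinity. Therefore $h''$ has exactly one positive zero $\xi_*$, this zero is simple, and $c_*:=h'(\xi_*)=\max|h'|$.

For Schwartz $f$, stationary phase gives, as $|y|\to\infty$,

$$
|u_0(\mp c_*y,y)|=\sqrt{2\pi}\,\mathrm{Ai}(0)\,b(\xi_*)\,|\hat f(\pm\xi_*)|
\left|\frac{2}{h'''(\xi_*)\,y}\right|^{1/3}+O(|y|^{-2/3}). \tag{3}
$$

On every other line $x=sy$ it gives $u_0=O(|y|^{-1/2})$. A Gaussian profile thus produces four bright caustic arms along $|x|=c_*|y|$. They are a spatial counterpart of the fronts caused by inflection points in Ref. [18].

We also need the linear problem with a source,

$$
u=Kw,\qquad(\nu+vD)w+u=F. \tag{4}
$$

Factor $(\sigma^2+\eta^2)P=(\eta-h)\,q(\eta)$, where

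$$
q(\eta)=v(\sigma^2+\eta^2)-b(\eta+h)=v\big[(\eta-\alpha)^2+\beta^2\big],\qquad \alpha=\frac b{2v}.
$$

By (O), $q$ has no real zero. Since $\beta^2=\xi^2+O(1)$, there is $\lambda\in(0,m/4]$ with $\beta\ge\lambda\langle\xi\rangle$. The operator $q(D)^{-1}$ has kernel $E=e^{i\alpha y-\beta|y|}/(2v\beta)$. Put

$$
\Phi=E*\hat F,\qquad r=b(D+h)\Phi .
$$

The explicit kernel gives

$$
\langle\xi\rangle|\Phi|+\langle\xi\rangle^2|r|\le C\,e^{-\lambda|\cdot|}*|\hat F|. \tag{5}
$$

Suppose that $w\in X$ solves (4) and $\sup_y\|F\|<\infty$. Then $q(D)(D-h)\hat u=\hat F$, and $q(D)$ annihilates no nonzero tempered function. Using also $\hat w=(\sigma^2+D^2)\hat u$, we obtain

$$
(D-h)\hat u=\Phi,\qquad \hat u=b\hat w-r. \tag{6}
$$

Equation (4) becomes $v(D-h)\hat w=\hat F+r$, so

$$
\hat w(\xi,y)=e^{ihy}\hat w(\xi,0)+\frac iv\int_0^y e^{ih(y-s)}(\hat F+r)(\xi,s)\,ds. \tag{7}
$$

Conversely, let $F$ be continuous with compact support and prescribe $w(\cdot,0)\in L^2$. Then (7) defines $w\in X$. With $\hat u=b\hat w-r$, the identity $v(\sigma^2+D^2)\Phi=\hat F+r$ gives (6) and then (4).

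### The nonlinear case

Positive constants $C,\epsilon_0,\epsilon_1,\kappa_0$ depend only on $v,\nu,m$ and the slope $c$ below. Constants $C_f$ may also depend on $f$. None depends on $g$.

**Theorem.** *Assume (O). Let $g\in\mathbb R$, and let $f\ne0$ be an exponentially decaying Schwartz function. Suppose that one of the following holds:*

- **(A)** *$c>c_*$ and $|g|(\|f\|^2+\|f\|_4^2)\le\epsilon_0$.*
- **(B)** *$\Lambda\ge3/2$ and $c>1/(\Lambda-1)$, with no restriction on the size of $g$ or $f$.*

*Then (2) has a smooth solution on the whole plane with $w(x,0)=f(x)$ and the following properties.*

*(i) For $0\le\kappa\le\kappa_0$,*

$$
\sup_y\big\|e^{\kappa(|x|-c|y|)}w\big\|+\sup_{x,y}e^{\kappa(|x|-c|y|)}|u|\le C\big\|e^{\kappa|x|}f\big\| .
$$

*(ii) On every interval $I$ of length $|I|\ge C$,*

$$
\int_I\|w\|^2\,dy\ge |I|\,\|f\|^2/C .
$$

*(iii) For all $y$,*

$$
\|u-u_0\|_\infty\le C_f|g|(1+|y|).
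$$

With $\kappa=0$, (i) bounds the number of particles per unit length. With small $\kappa>0$, it confines the wave exponentially to $|x|\le c|y|$. By (ii), both halves of the cone are occupied out to infinity. If $\hat f(\pm\xi_*)\neq0$, then (iii) shows that the arms (3) keep their leading-order brightness for $1\ll|y|\ll|g|^{-3/4}$.

Every velocity is covered, since (B) holds for all $\mu\le\delta-v^2/4-(3/(2v))^{2/3}$. For example, take $\delta=0$, $v=1$ and $\mu=-\frac12-\sqrt{3/2}$. Then $\Lambda\approx1.79$ and $b(0)=1/2$, so the central plane wave is 20% photonic. For the cavity of Ref. [5] this velocity is $4.4\ \mu$m/ps. The largest lower-polariton group velocity there is about $2.5\ \mu$m/ps.

### The particle current

We first replace $g|w|^2$ by a real, continuous, compactly supported potential $V$. Let $w\in X$ solve

$$
u=Kw,\qquad(\nu+vD)w+u=Vw, \tag{8}
$$

and put $\epsilon=\sup_y\|V\|$. Then $w_y,u,\nabla u\in X$, and $u$ is in $H^2$ on every strip of finite width in $y$. This justifies the integrations by parts below.

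Because $V$ is real, $v\,\partial_y|w|^2=2\,\mathrm{Im}(\bar wu)=2\,\mathrm{div}\,\mathrm{Im}(\bar u\nabla u)$. Hence

$$
j=(0,v|w|^2)-2\,\mathrm{Im}(\bar u\nabla u)\quad\text{obeys}\quad \mathrm{div}\,j=0,
\qquad\text{and}\qquad \big|\partial_y|w|\big|\le|u|/v. \tag{9}
$$

Up to sign, $j$ is the particle current in the moving frame.

Let $\Theta>0$ be a bounded weight with $|\nabla\Theta|\le\tau\Theta$, where $\tau\le\min(1,m/4)$. Define

$$
\zeta=\Theta w,\qquad n(y)=\|\zeta\|,\qquad J[\Theta](y)=\int\Theta^2j\,dx,
$$

$$
\tilde n=\tfrac m2e^{-m|\cdot|}*n,\qquad \bar n^2=\tfrac\lambda2e^{-\lambda|\cdot|}*n^2 .
$$

By Cauchy–Schwarz, one or two convolutions of $n$ with $e^{-\lambda|\cdot|}$ are bounded by $C\bar n$.

**Lemma 1.** *For every $V$,*

$$
|J_x|,\ |J_y-vn^2|\ \le\ m^{-3}\tilde n^2+C\tau\bar n^2. \tag{10}
$$

*If $\epsilon\le1$, then also*

$$
\Big|J-\int p\,(-h',1)\,|\hat\zeta|^2\,d\xi\Big|\le C(\epsilon+\tau)(n^2+\bar n^2). \tag{11}
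$$

*Proof.* Put $U=K\zeta$. The kernel $\mathcal K(z)=K_0(m|z|)/2\pi$ of $K$ satisfies $|z|(\mathcal K+|\nabla\mathcal K|)\le Ce^{-3m|z|/4}$. Moreover,

$$
|\Theta(z)/\Theta(z')-1|\le\tau|z-z'|e^{\tau|z-z'|}.
$$

Young's inequality in $x$ therefore gives

$$
\|\Theta u-U\|+\|\Theta\nabla u-\nabla U\|\le C\tau\,e^{-\lambda|\cdot|}*n. \tag{12}
$$

With $a_\pm=\int_0^\infty e^{-\sigma s}\hat\zeta(\xi,y\pm s)\,ds$, we have

$$
\hat U=\frac{a_++a_-}{2\sigma},\qquad \partial_y\hat U=\frac{a_+-a_-}2,\qquad \|a_+\|+\|a_-\|\le\frac{2\tilde n}m .
$$

In particular $\|U\|+\|\nabla U\|\le C\bar n$. Together with (12), this gives

$$
J=(0,vn^2)-2\,\mathrm{Im}\int\bar U\nabla U\,dx+O(\tau\bar n^2). \tag{13}
$$

In Fourier space, the two components of $2\,\mathrm{Im}\int\bar U\nabla U\,dx$ are the integrals of

$$
\frac{\xi\,|a_++a_-|^2}{2\sigma^2}\qquad\text{and}\qquad\frac{\mathrm{Im}(\bar a_-a_+)}\sigma .
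$$

Since $|\xi|/\sigma^2\le1/(2m)$ and $\sigma\ge m$, each integral has modulus at most $\tilde n^2/m^3$. This proves (10).

Next, the pair $(U,\zeta)$ solves (4) with

$$
F=V\zeta-iv(\Theta_y/\Theta)\zeta+U-\Theta u .
$$

We have $\|\langle\xi\rangle^{-1}\widehat{V\zeta}\|\le C\|V\zeta\|_1\le C\epsilon n$. So (5) and (12) yield

$$
\|\Phi\|+\|\langle\xi\rangle r\|\le C(\epsilon+\tau)\bar n .
$$

Insert $\hat U=b\hat\zeta-r$ and $D\hat U=h\hat U+\Phi$ into (13). The main term has density $[(0,v)-2b^2(\xi,h)]\,|\hat\zeta|^2=p\,(-h',1)|\hat\zeta|^2$. The remaining terms obey the bound in (11). ∎

**Lemma 2.** *Suppose that either $c>c_*$ and $\epsilon\le\epsilon_1$, or (B) holds and $V$ has arbitrary size. Then every solution $w\in X$ of (8) satisfies (i) and (ii) with $f=w(\cdot,0)$.*

*Proof.* We call the two cases (A) and (B). For $\kappa>0$ and $R\ge1/\kappa$, take

$$
\varphi(x)=R\arctan(x/R),\qquad \Theta=e^{\kappa(\pm\varphi(x)-c|y|)} .
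$$

Then $0<\varphi'\le1$ and $|\varphi''|\le\kappa\varphi'$. For $\kappa=0$ take $\Theta=1$. In either case $N=\sup_yn$ is finite.

*Step 1: the weighted current almost decreases outward.* For $\kappa=0$, $J_y$ is constant by (9). For $\kappa>0$, its derivative in the direction of increasing $|y|$ is $-2\kappa S$, where

$$
S=\int\Theta^2(cj_y\mp\mathrm{sgn}(y)\,\varphi'j_x)\,dx .
$$

In case (A), put $\Theta_1=\Theta\sqrt{c-c_*\varphi'}$ and $\Theta_2=\Theta\sqrt{\varphi'}$. Both are at most $C\Theta$ and have logarithmic gradient at most $C\kappa$. Also

$$
S\ge J_y[\Theta_1]+c_*J_y[\Theta_2]-|J_x[\Theta_2]| .
$$

By (11) and $|h'|\le c_*$,

$$
S\ge p_0(c-c_*)n^2-C(\epsilon+\kappa)(n^2+\bar n^2).
$$

In case (B), apply (10) to $\Theta$ and to $\Theta_2$. This gives

$$
S\ge m^{-3}\big[c\Lambda n^2-(c+1)\tilde n^2\big]-C\kappa\bar n^2,\qquad\text{where } c\Lambda>c+1 .
$$

The averaging kernels are probability densities with finite first moments. Hence, on every interval $I$,

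$$
\int_I\tilde n^2,\ \int_I\bar n^2\ \le\int_In^2+CN^2. \tag{14}
$$

For small $\kappa_0$ and $\epsilon_1$ it follows that $\int_IS\ge-CN^2$ in both cases. Thus, for all $y$,

$$
J_y(y)\le J_y(0)+C\kappa N^2. \tag{15}
$$

*Step 2: closing the estimate.* In case (A), (11) and (15) give

$$
p_0N^2\le Cn(0)^2+C(\epsilon+\kappa)N^2 .
$$

So $N\le Cn(0)$ when $\kappa_0$ and $\epsilon_1$ are small.

In case (B), (10) and (15) give

$$
(\Lambda-1)N^2\le\Lambda n(0)^2+\tilde n(0)^2+C\kappa N^2 .
$$

By (9), (12) and $\|U\|\le N/m^2$, we have $|n'|\le[(vm^2)^{-1}+C\kappa]N$. Hence $\tilde n(0)\le n(0)+(\Lambda^{-1}+C\kappa)N$. Since $n(0)\le N$,

$$
(\Lambda-1-\Lambda^{-2}-C\kappa)N^2\le Cn(0)N .
$$

For $\Lambda\ge3/2$ we have $\Lambda-1-\Lambda^{-2}\ge1/18$. So again $N\le Cn(0)$ for small $\kappa_0$.

In both cases $n(0)\le\|e^{\kappa|x|}f\|$. Letting $R\to\infty$ and adding the two signs proves the bound on $w$ in (i). The bound on $u=Kw$ follows by Cauchy–Schwarz in $x$, because $\int\|e^{m|z|/4}\mathcal K\|\,dy<\infty$.

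*Step 3: the lower bound.* Take $\Theta=1$, and let $Q=J_y$ be the constant current. Taking the supremum over $y$ in Lemma 1 gives $Q\ge(p_0-C\epsilon)N^2$ in case (A) and $Q\ge(v-m^{-3})N^2$ in case (B). On the other hand, (10) and (14) give

$$
Q|I|\le C\int_In^2+CN^2 .
$$

Since $N\ge\|f\|$, (ii) follows. ∎

### Proof of the theorem

*Step 1: a truncated problem.* Fix a smooth even function $\chi\ge0$ supported in $(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$, and nonincreasing on $[0,\infty)$. For $L\ge1$ put $\chi_L=\chi(x/L)\chi(y/L)$ and $\Sigma=[-L,L]^2$.

Given $(\mathsf u,G)\in C(\Sigma)\times\mathbb R$ and $\rho\in[0,1]$, solve on $\Sigma$ the ordinary differential equations

$$
(\nu+vD)\mathsf w+\mathsf u=\rho G\chi_L|\mathsf w|^2\mathsf w,\qquad \mathsf w(x,0)=\rho f(x).
$$

Since $|\partial_y|\mathsf w||\le|\mathsf u|/v$, the solution exists on all of $\Sigma$. It depends continuously on $(\mathsf u,G,\rho)$ in the supremum norm.

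Let $(u,w)$ be the solution of (4) given by (7), with $F=\rho G\chi_L|\mathsf w|^2\mathsf w$ and $w(\cdot,0)=\rho f$. Define

$$
T_\rho(\mathsf u,G)=(u|_\Sigma,\ \rho\gamma g),
$$

where $\gamma=1$ in case (B), and in case (A)

$$
\gamma=\frac{\epsilon_1}{\max\{\epsilon_1,\ \sup_y\|g\chi_L|\mathsf w|^2\|\}} .
$$

Bounded sets of $(\mathsf u,G)$ give bounded sets of $w,u,u_x,u_y$ in $X$. The inequality $\|\phi\|_\infty^2\le\|\phi\|\|\phi_x\|$, applied to $u$ and to its differences in $y$, bounds $u$ in $C^{1/2}$. Thus $T$ is continuous and compact, and $T_0=0$.

At a fixed point, $w-\mathsf w$ solves $(\nu+vD)(w-\mathsf w)=0$ on $\Sigma$ with zero data, so $w=\mathsf w$ there. Hence $w$ solves (8) with

$$
V=\rho^2\gamma g\chi_L|w|^2 .
$$

In case (A), the choice of $\gamma$ ensures $\epsilon\le\epsilon_1$. Lemma 2 therefore gives $\|\mathsf u\|_{C(\Sigma)}\le C\|f\|$, and $|G|\le|g|$.

The Leray–Schauder theorem [17] states that a continuous compact homotopy of a Banach space with $T_0=0$ and uniformly bounded fixed points has a fixed point at $\rho=1$. We thus obtain a solution of (8) with $V=G\chi_L|w|^2$, $G=\gamma g$ and $w(\cdot,0)=f$.

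*Step 2: the factor $\gamma$ equals one.* Consider

$$
H(y)=\int\Big[\tfrac G2\chi_L|w|^4-\nu|w|^2-2\,\mathrm{Re}(\bar uw)+m^2|u|^2+|u_x|^2-|u_y|^2\Big]dx .
$$

Differentiate and integrate by parts in $x$. The terms containing $\bar u_y$ cancel by the photon equation. Those containing $\bar w_y$ sum to $2\,\mathrm{Re}(-iv|w_y|^2)=0$. Hence

$$
H'=\frac G2\int(\partial_y\chi_L)|w|^4\,dx, \tag{16}
$$

and so $GH(y)\le GH(0)$. By Lemma 2, the quadratic part of $H$ is bounded by $C\|f\|^2$. Therefore

$$
\|V\|^2\le G^2\int\chi_L|w|^4\,dx\le g^2\|f\|_4^4+C|g|\,\|f\|^2 .
$$

In case (A) this is at most $\epsilon_0^2+C\epsilon_0$, which is below $\epsilon_1^2$ for small $\epsilon_0$. But $\gamma<1$ would force $\sup_y\|V\|=\epsilon_1$. So $\gamma=1$ and $G=g$.

*Step 3: comparison with the linear wave.* The exciton equation is an ordinary differential equation in the algebra $H^1(\mathbb R_x)$. By (9) and Lemma 2, $|w|\le\|f\|_\infty+C_f|y|$. Gronwall's inequality then shows that $w$ is continuous in $y$ with values in $H^1$. In particular $A(y)=\|\hat w\|_1$ is finite and continuous.

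Let $F=g\chi_L|w|^2w$. The Fourier $L^1$ norm of $\chi(x/L)$ does not depend on $L$, so $\|\hat F\|_1\le C|g|A^3$. By (9),

$$
\|F(\cdot,s)\|_1\le|g|\,\|w(\cdot,s)\|^2\,\|w(\cdot,s)\|_\infty\le C_f|g|\,\big(A(y)+|y-s|\big).
$$

So (5) gives $\|r\|_1\le C_f|g|(1+A)$. Equation (7) now implies

$$
A(y)\le A(0)+C_f|g|\,\Big|\int_0^y(1+A^3)\,ds\Big| .
$$

By continuity, $A\le A(0)+1$ for $|gy|\le1/C_f$. In that range, (6) and (7) give $\|\hat u-\hat u_0\|_1\le C_f|g|(1+|y|)$, which proves (iii). Outside that range (iii) holds because $u$ and $u_0$ are bounded by $C_f$.

*Step 4: removing the cutoff.* Write $(u_L,w_L)$ for the solutions just constructed. They satisfy (i)–(iii) uniformly in $L$, and the $u_L$ are bounded in $C^{1/2}(\mathbb R^2)$. Along a sequence $L\to\infty$, they converge locally uniformly to a function $u$.

On any compact set, $\chi_L=1$ for large $L$. Continuous dependence in the exciton equation then gives $w_L\to w$ locally uniformly. The limit solves (2) in distributions, and $w(x,0)=f(x)$.

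Properties (i) and (iii) pass to the limit by Fatou's lemma and pointwise convergence. Estimate (i) with small $\kappa>0$ controls the tails in $x$. Hence $w_L\to w$ in $L^2$ on every strip of finite width, and (ii) passes to the limit too.

Finally, $u\in C^k$ implies $w\in C^k$ by the exciton equation. This implies $u\in C^{k+1}$ by elliptic regularity. The solution is therefore smooth. ∎

### Limits of localization

Two further facts show what cannot be expected of these waves. The first uses a standard dilation identity, as in Ref. [8]. The second uses the argument behind self-trapping in lattices [19].

**Proposition.**

*(a) For $g\ge0$ and any real $v,\mu,\delta$, Eq. (2) has no nonzero solution with $u,w\in H^1(\mathbb R^2)$.*

*(b) The waves constructed above satisfy, for all $y$,*

$$
|g|\,\big|\,\|w\|_4^4-\|f\|_4^4\,\big|\le C\|f\|^2 .
$$

*Proof.* (a) The photon equation gives $u\in H^2$. Put $I_1=\iint|u_x|^2$, $I_2=\iint|w|^4$ and

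$$
I_0=\mathrm{Re}\iint\big[|u_y|^2+m^2|u|^2-2\bar uw-\bar w(\nu+vD)w\big].
$$

Pairing the equations with $(u,w)$ gives $I_1+I_0+gI_2=0$. Pairing them with $\varphi(x)(u_x,w_x)$ and letting $R\to\infty$ gives $I_1-I_0-gI_2/2=0$. The sum is $2I_1+gI_2/2=0$. Thus $u_x=0$, and so $u=w=0$.

(b) By (16), $H$ is constant for $|y|\le L/2$, and its quadratic part is bounded by $C\|f\|^2$. At fixed $y$, the $w_L$ are uniformly bounded and converge in $L^2$, hence in $L^4$. Let $L\to\infty$. ∎

By (a), the infinite total particle number is unavoidable for repulsive interactions. By (b) and (i), if $|g|\|f\|_4^4>C\|f\|^2$, the peak exciton density on each section stays above a positive constant. A strongly interacting wave therefore keeps a self-trapped part along its entire length.

## Conclusions

The coupled exciton-photon equations have exact nonlinear traveling waves that are confined to a double cone and have a prescribed central profile. They exist at every velocity. They exist for small amplitudes throughout the overtaking regime, and for all amplitudes when $vm^3\ge3/2$. This extends the existence result of Ref. [5] from the linear to the interacting system and removes its ceiling on the velocity. It is consistent with the transient behavior found in Ref. [7], which concerns packets of finite norm.

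Our waves form a different family from those of Ref. [5]. The spectral curve used there passes through a saddle of $P$ and violates (O), and the nonlinear continuation of those particular waves remains open. The exact propagation, the confinement and the bounds on particle number proved here hold at all distances. The brightness of the arms is proved only for $|y|\ll|g|^{-3/4}$. Uniqueness, stability and the effect of losses remain to be studied.
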